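\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
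\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singularities of Poisson degeneracy divisors]{Characteristic leaves and singularities of Poisson degeneracy divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We locate the points at which the degeneracy divisor of a generically symplectic holomorphic Poisson manifold can fail to be log canonical. Every log canonical center with threshold less than one is generically a union of symplectic leaves with unimodular isotropy Lie algebra. In particular, a divisor on which the modular vector field is nowhere tangent to the leaves is log canonical, in every dimension and at points of every corank. This applies to all generically symplectic Feigin--Odesskii brackets. For a Poisson Fano manifold with log canonical degeneracy divisor, we show that the locus where the rank is at most $2k$ has non-zero coherent cohomology in degree $2k+1$. This is a cohomological strengthening of Bondal's conjecture for these manifolds. We do not prove the conjecture in general.
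\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Pym}, Pym determined the singularities that the degeneracy divisor of a log symplectic fourfold can have along an isolated curve of singular points on which the modular vector field does not vanish. Transversally to the curve, they are simple elliptic, and hence log canonical. Where the modular vector field vanishes there is no such restriction: every plane curve is the degeneracy divisor of a Poisson surface. Pym's proof goes through a normal form, and no normal form is available at points of large corank. The problem that we address is whether transversality of the modular vector field controls the singularities in all dimensions. We will show that it does.

Let $(X,\sigma)$ be a connected holomorphic Poisson manifold of dimension $n$, and let $H_g = \{g, \cdot\}$ be the hamiltonian vector field of a local holomorphic function $g$. Recall that the kernel $\frakg_p \subset T^*_pX$ of $\sigma$ at a point $p$ is a Lie algebra, the \emph{isotropy Lie algebra}, with bracket $[dg, dk] = d\{g,k\}$. Recall also that the \emph{modular vector field} of a local holomorphic volume form is the derivation $g \mapsto \Div H_g$ \cite{Weinstein}.

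\begin{Definition}
\label{def:Char}
A point $p \in X$ is \textbf{characteristic} if $\frakg_p$ is unimodular, that is, if $\tr \ad_\xi = 0$ for all $\xi \in \frakg_p$. A symplectic leaf is \textbf{characteristic} if its points are.
\end{Definition}

Equivalently, the modular vector field is tangent at $p$ to the leaf through $p$ (Proposition~\ref{prop:Trace}). Such leaves play a central role in the theory of holonomic Poisson manifolds \cite{PymSchedler, MPS}. Our results hold for the following class of divisors.

\begin{Definition}
\label{def:Inv}
An \textbf{invariant anticanonical divisor} is a $\mathbb{Q}$-divisor $D = \frac{1}{\ell}(s)$, where $\ell \geq 1$ and $(s)$ is the divisor of a non-zero section $s$ of $K_X^{-\ell}$ whose Lie derivative along every local hamiltonian vector field vanishes.
\end{Definition}

In coordinates, $s = f\,(\del_1 \wedge \dots \wedge \del_n)^{\otimes \ell}$, and the condition reads
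\begin{equation}
\label{eq:Inv}
  H_g f = \ell\, (\Div H_g)\, f \,.
\end{equation}
The main example is the \emph{degeneracy divisor} of a generically symplectic structure, for which $\ell = 1$ and $s = \sigma^{n/2}$. The notions of log canonical pair and log canonical center are recalled in Section~\ref{sec:Centers}.

\begin{Theorem}
\label{thm:Main}
Let $D$ be an invariant anticanonical divisor on $(X,\sigma)$, and let $W$ be a log canonical center of $(X,cD)$, where $c > 0$ and $c \neq 1$. Then $W$ is a Poisson subvariety, and all points of a dense open subset of $W$ are characteristic.
\end{Theorem}

\begin{Corollary}
\label{cor:LC}
Every irreducible component of the locus where $(X,D)$ is not log canonical has a dense open subset of characteristic points. In particular, if no point of $D$ is characteristic, then $(X,D)$ is log canonical.
\end{Corollary}

Our second result is global. Let $\calI_k \subset \calO_X$ be the ideal generated by the components of $\sigma^{k+1}$. The subscheme $D_{2k}$ that it defines is the locus where $\sigma$ has rank at most $2k$.

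\begin{Theorem}
\label{thm:Fano}
Let $(X,\sigma)$ be a Poisson Fano manifold with an invariant anticanonical divisor $D$ such that $(X,D)$ is log canonical. Then
\begin{equation*}
  H^{2k+1}\bigl(D_{2k}, \calO_{D_{2k}}\bigr) \neq 0
\end{equation*}
for every $k \geq 0$ such that $\sigma^{k+1} \neq 0$.
\end{Theorem}

Bondal \cite{Bondal} conjectured that, on every Poisson Fano manifold, $D_{2k}$ has a component of dimension at least $2k+1$ whenever $0 \leq 2k < n$. This is known for the largest proper degeneracy locus \cite{Polishchuk, Beauville}. For structures of maximal rank it is also known for the next one, by Gualtieri and Pym \cite{GualtieriPym} in even dimension and by Druel, Pereira, Pym, and Touzet \cite{DPPT} in odd dimension. These results settle the conjecture for $n \leq 5$. By Grothendieck vanishing, the conclusion of Theorem~\ref{thm:Fano} implies Bondal's bound for all $k$, and by Corollary~\ref{cor:LC} its hypothesis can be verified on the isotropy Lie algebras.

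\begin{Remark}
We fall short of a proof of Bondal's conjecture. The proof of Theorem~\ref{thm:Fano} needs an invariant divisor, and it breaks down when that divisor is not log canonical. In that case Theorem~\ref{thm:Main} only tells us where the singularities responsible for this lie.
\end{Remark}

\begin{Remark}
The proofs adapt several known ideas. Proposition~\ref{prop:TraceFormula} is a version of the formula that computes a log canonical threshold from the weights of a weighted homogeneous equation, and its proof uses the tie-breaking perturbation of birational geometry \cite{KollarPairs}. A linear prototype of Theorem~\ref{thm:Main} is the relation between the poles of the zeta function of a prehomogeneous vector space and the orbits that carry relatively invariant measures \cite{Igusa}. The class in Theorem~\ref{thm:Fano} is obtained by contracting a polyvector field with a power of a K\"ahler class, as in \cite{EstevesKleiman} and \cite{DPPT}. Where \cite{DPPT} pairs such a class with a closed positive current, we use a growth argument in the manner of Plante \cite{Plante}.
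\end{Remark}

\subsection{Summary of the paper}

In Section~\ref{sec:Local}, we show that a vector field which preserves a hypersurface and vanishes along one of its log canonical centers has a prescribed divergence there (Proposition~\ref{prop:TraceFormula}). Applying this to hamiltonian vector fields, we obtain Theorem~\ref{thm:Main}. When the characteristic leaves are locally finite, as they are on holonomic manifolds, it follows that the locus where $D$ is not log canonical has even codimension (Corollary~\ref{cor:Holonomic}).

In Section~\ref{sec:Examples}, we show by examples that the statement of Theorem~\ref{thm:Main} cannot be improved in several respects. We then prove that the degeneracy hypersurface of every generically symplectic Feigin--Odesskii bracket is log canonical (Theorem~\ref{thm:FO}).

In Section~\ref{sec:Global}, we define a class in $H^{2k+1}(D_{2k},\calO_{D_{2k}})$ for every Poisson Fano manifold. We show that its vanishing forces an invariant volume to grow exponentially near $D$ (Proposition~\ref{prop:Growth}), which proves Theorem~\ref{thm:Fano}.

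\section{Log canonical centers and characteristic leaves}
\label{sec:Local}

\subsection{Characteristic points}

At a zero of a holomorphic vector field $v$, the divergence $\Div v = \sum_i \del_i v^i$ does not depend on the coordinates. It is the trace of the linear part of $v$. The following fact is standard.

\begin{Proposition}
\label{prop:Trace}
If $\xi = dg_p$ lies in $\frakg_p$, then $(\Div H_g)(p) = \tr \ad_\xi$. In particular, $p$ is characteristic if and only if the modular vector field is tangent at $p$ to the symplectic leaf.
\end{Proposition}

\begin{proof}
Since $H_g(p) = 0$, the formula $dk_p \mapsto d(H_g k)_p$ defines an endomorphism of $T^*_pX$, with trace $(\Div H_g)(p)$. It preserves $\sigma_p$ infinitesimally, because $H_g$ preserves $\sigma$. Hence it preserves $\frakg_p$, where it equals $\ad_\xi$, and it induces an infinitesimally symplectic, and therefore traceless, endomorphism of $T^*_pX/\frakg_p$. The last statement holds because $\frakg_p$ is the annihilator of the tangent space of the leaf.
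\end{proof}

\subsection{Log canonical centers}
\label{sec:Centers}

We recall the facts that we need from \cite{KollarPairs, KollarBook}. Let $\Delta$ be an effective divisor with real coefficients, given locally as $\gamma \cdot (f)$. Its \emph{log canonical threshold} $\lct_x \Delta$ at $x$ is the supremum of all $c$ such that $|f|^{-2c\gamma}$ is integrable near $x$. The pair $(X,\Delta)$ is \emph{log canonical} at $x$ if $\lct_x \Delta \geq 1$.

Let $\pi: \tilde{X} \to X$ be a proper modification with $\tilde{X}$ smooth. For a prime divisor $E \subset \tilde{X}$, let $A(E) - 1$ be the order of vanishing of the Jacobian of $\pi$ along $E$. Over a relatively compact open set, we can choose $\pi$ to be a log resolution of $\Delta$, with finitely many divisors $E_i$ over the support of $\Delta$. Then
\begin{equation}
\label{eq:LCT}
  \lct_x \Delta = \min \Bigl\{ \frac{A(E_i)}{\ord_{E_i}\Delta} \;\Big|\; x \in \pi(E_i) \Bigr\} \,.
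\end{equation}
A subvariety $W$ is a \emph{log canonical center} of $(X,\Delta)$ if the pair is log canonical at its general point and $W = \pi(E)$ for some $\pi$ and $E$ with $A(E) = \ord_E \Delta$. Over an open set where the pair is log canonical, the centers can be read off from a single log resolution. They are the images of the \emph{strata}, that is, of the connected components of the intersections of those $E_i$ for which $A(E_i) = \ord_{E_i}\Delta$.

\begin{Lemma}
\label{lem:Tangent}
A local holomorphic vector field $v$ with $vf \in (f)$ is tangent to every log canonical center $W$.
\end{Lemma}

\begin{proof}
It suffices to prove this on a dense subset of $W$, so we may work on an open set $U$ on which the pair is log canonical and which has a log resolution with finitely many strata. Let $\Sigma$ be the union of those images of strata that have the same dimension as $W$. Every center of this dimension in an open subset of $U$ is contained in $\Sigma$. The local flow of $v$ preserves $\Delta$ and hence maps centers to centers, so it moves $W$ within $\Sigma$. Near a point of $W$ at which $\Sigma$ is smooth, the two sets coincide, and $v$ is tangent to $W$. Such points are dense in $W$.
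\end{proof}

\subsection{A trace formula}

\begin{Proposition}
\label{prop:TraceFormula}
Let $W$ be a log canonical center of $\gamma \cdot (f)$, and let $p$ be a smooth point of $W$ at which the pair is log canonical. Let $v$ be a holomorphic vector field near $p$ that vanishes on $W$ and satisfies $vf = hf$ with $h$ holomorphic. Then
\begin{equation*}
  (\Div v)(p) = \gamma\, h(p) \,.
\end{equation*}
\end{Proposition}

\begin{proof}
Choose coordinates on a ball $B$ around $p$ in which $W = \{z_1 = \dots = z_r = 0\}$, and set $\rho = |z_1|^2 + \dots + |z_r|^2$. After shrinking $B$, the function $|f|^{-2a}$ is integrable on $B$ for every $a < \gamma$. Since $v$ vanishes on $W$, there is a constant $C_0$ such that
\begin{equation}
\label{eq:Bounds}
  |v| \leq C_0\, \rho^{1/2} \,, \qquad |v\rho| \leq C_0\, \rho
\end{equation}
on $B$. Let $E$ be a divisor with $\pi(E) = W$ and $A(E) = \gamma b$, where $b = \ord_E f$. Fix $0 < \epsilon < \gamma$ with $\epsilon b \leq \frac{1}{2}$, and set $a = \gamma - \epsilon$ and $t = \epsilon b$.

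The function $|f|^{-2a}\rho^{-t}$ is not integrable on any neighborhood of $p$. Indeed, the preimage of such a neighborhood contains a general point of $E$. If $y$ is a local equation of $E$ there, then the pullbacks of $|f|$ and $\rho$ are bounded above by multiples of $|y|^b$ and $|y|^2$, while the absolute value of the Jacobian is comparable to $|y|^{A(E)-1}$. The pulled back integrand is therefore bounded below by a positive multiple of
\begin{equation*}
  |y|^{2A(E) - 2 - 2ab - 2t} = |y|^{-2} \,.
\end{equation*}

Let $\psi \geq 0$ be a smooth function with compact support in $B$ and $\psi(p) > 0$. For $\eta > 0$, set
\begin{equation*}
  w_\eta = |f|^{-2a} (\rho + \eta)^{-t} \,, \qquad N_\eta = \int \psi\, w_\eta \,,
\end{equation*}
where integrals are taken with respect to Lebesgue measure. Each $N_\eta$ is finite, and $N_\eta \to \infty$ as $\eta \to 0$ by monotone convergence.

Every smooth function $\Phi$ with compact support satisfies $\int (v\Phi + \Phi \Div v) = 0$. We apply this to $\Phi = \psi\, (|f|^2 + \delta)^{-a} (\rho + \eta)^{-t}$, use $v|f|^2 = h|f|^2$, and let $\delta \to 0$. With $\theta = \Div v - ah$, dominated convergence gives
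\begin{equation}
\label{eq:Parts}
  \int \psi\, \theta\, w_\eta
  = t \int \psi\, \frac{v\rho}{\rho + \eta}\, w_\eta - \int (v\psi)\, w_\eta \,.
\end{equation}
By \eqref{eq:Bounds}, the first term on the right has absolute value at most $C_0 t N_\eta$. The integrand of the second term is bounded by a multiple of $\rho^{1/2 - t}|f|^{-2a}$, which is integrable and independent of $\eta$, since $t \leq \frac{1}{2}$. Dividing \eqref{eq:Parts} by $N_\eta$ and letting $\eta \to 0$, we obtain
\begin{equation*}
  |\theta(p)| \leq C_0 t + \sup_{\supp \psi} |\theta - \theta(p)| \,.
\end{equation*}
Shrinking the support of $\psi$ to $p$ yields $|(\Div v)(p) - (\gamma - \epsilon)h(p)| \leq C_0 b \epsilon$. It remains to let $\epsilon \to 0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Equation~\eqref{eq:Inv} and Lemma~\ref{lem:Tangent}, all hamiltonian vector fields are tangent to $W$, so $W$ is a Poisson subvariety. Let $W^\circ \subset W$ be the dense open set of smooth points at which $(X,cD)$ is log canonical and $\sigma|_W$ has maximal rank.

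Let $p \in W^\circ$ and $\xi \in \frakg_p$. The restriction of $\xi$ to $T_pW$ annihilates the tangent space of the leaf. Since $\sigma|_W$ has constant rank near $p$, this restriction is the differential of a local Casimir function on $W$. Extend that function to a function $g$ on a neighborhood of $p$ in $X$ with $dg_p = \xi$. Because $W$ is a Poisson submanifold near $p$, the restriction of $H_g$ to $W$ is the hamiltonian vector field of $g|_W$, which is zero.

We can now apply Proposition~\ref{prop:TraceFormula} to $v = H_g$, with $\gamma = c/\ell$ and $h = \ell \Div H_g$. Together with Proposition~\ref{prop:Trace}, it gives
\begin{equation*}
  (1 - c) \tr \ad_\xi = 0 \,.
\end{equation*}
Since $c \neq 1$ and $\xi$ was arbitrary, $\frakg_p$ is unimodular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LC}]
The statement is local, so we may use a log resolution with finitely many divisors $E_i$. Set $c_i = A(E_i)/\ord_{E_i} D$. By \eqref{eq:LCT}, the locus in question is the union of the sets $\pi(E_i)$ with $c_i < 1$. Let $W$ be one of its irreducible components, and let $c < 1$ be the least of the numbers $c_i$ with $\pi(E_i) = W$. A general point $x$ of $W$ lies on no other set $\pi(E_j)$ with $c_j < 1$, so $\lct_x D = c$. Thus $W$ is a log canonical center of $(X,cD)$, and Theorem~\ref{thm:Main} applies.
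\end{proof}

On a holonomic Poisson manifold, the characteristic leaves are locally finite in number \cite{PymSchedler, MPS}. The next statement therefore applies to all of these.

\begin{Corollary}
\label{cor:Holonomic}
Let $(X,\sigma)$ be generically symplectic, with degeneracy divisor $D$. Assume that every point has a neighborhood with only finitely many characteristic leaves. Then $\sigma$ is generically symplectic on every log canonical center of $(X,cD)$ with $c < 1$. In particular, every component of the locus where $(X,D)$ is not log canonical has even codimension.
\end{Corollary}

\begin{proof}
The set $W^\circ$ in the proof of Theorem~\ref{thm:Main} carries a regular foliation by open pieces of characteristic leaves. If its codimension in $W^\circ$ were positive, every non-empty open subset of $W^\circ$ would meet uncountably many of them. The last statement follows as in the proof of Corollary~\ref{cor:LC}.
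\end{proof}

\section{Examples}
\label{sec:Examples}

\subsection{Surfaces and their products}

Let $\sigma = f\, \del_x \wedge \del_y$ on $\bbC^2$. At a smooth point of the divisor $(f)$, the isotropy Lie algebra is the non-abelian Lie algebra of dimension two, which is not unimodular. At a singular point it is abelian. So the characteristic points of $D$ are exactly its singular points.

\begin{Example}
For $f = x$, the divisor $D$ is a log canonical center of $(X,D)$ without characteristic points. The assumption $c \neq 1$ in Theorem~\ref{thm:Main} is therefore necessary. For $f = xy$, the origin is characteristic although $(X,D)$ is log canonical, so the converse of Corollary~\ref{cor:LC} is false.
\end{Example}

\begin{Example}
On $\bbC^4$, let $\sigma = (y^2 - x^3)\, \del_x \wedge \del_y + z\, \del_z \wedge \del_w$. The plane $W = \{x = y = 0\}$ is a log canonical center of $(X, \frac{5}{6}D)$. Its points with $z \neq 0$ are characteristic, but those with $z = 0$ are not. Thus we cannot replace the dense open subset in Theorem~\ref{thm:Main} by all of $W$.
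\end{Example}

\subsection{Duals of Lie algebras}

Let $\frakg$ be a complex Lie algebra with an open coadjoint orbit. The degeneracy divisor of the Lie--Poisson structure on $\frakg^*$ is given by the Pfaffian of the form $(a,b) \mapsto \langle p, [a,b] \rangle$, and $\frakg_p$ is the stabilizer of $p$. By Corollary~\ref{cor:LC}, the Pfaffian is log canonical, and in particular square free, unless some non-open orbit has a unimodular stabilizer.

\subsection{Feigin--Odesskii brackets}

Let $C$ be an elliptic curve and $V$ a stable vector bundle on $C$ of rank $r$ and degree $N > r$. The projective space $\bbP \Ext^1(V,\calO_C) \cong \bbP^{N-1}$ carries the Poisson structure $q_{N,r}$ of Feigin and Odesskii \cite{FeiginOdesskii, PolishchukBundles}. A point $\phi$ of this space determines an extension
\begin{equation*}
  0 \longrightarrow \calO_C \longrightarrow V_\phi \longrightarrow V \longrightarrow 0 \,.
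\end{equation*}
We use the following theorem of Gorodetsky and Markarian \cite{GorodetskyMarkarian}: the isotropy Lie algebra of $q_{N,r}$ at $\phi$ is isomorphic to the Lie algebra $\End(V_\phi)_0$ of traceless endomorphisms of $V_\phi$.

\begin{Theorem}
\label{thm:FO}
If $\gcd(N, r+1) = 1$, then $q_{N,r}$ is generically symplectic and its degeneracy hypersurface, which has degree $N$ in $\bbP^{N-1}$, is log canonical.
\end{Theorem}

\begin{proof}
The rank and the degree of $V_\phi$ are coprime, so $V_\phi$ is either stable or not semistable. If it is stable, then $\End(V_\phi)_0 = 0$, and the Poisson structure is non-degenerate at $\phi$.

Otherwise, let $V'' \subset V_\phi$ be the maximal destabilizing subbundle and $V'$ the quotient. Comparing slopes, we have $\Hom(V'',V') = 0$, and so $\Ext^1(V',V'') = 0$ by Serre duality. Hence $V_\phi = V' \oplus V''$, and $\Hom(V',V'') \neq 0$ by Riemann--Roch. The projection $e$ onto $V''$ satisfies
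\begin{equation*}
  \tr \ad_e = \dim \Hom(V',V'') > 0 \,.
\end{equation*}
Since $\End(V_\phi)$ is the sum of $\End(V_\phi)_0$ and the scalars, $\phi$ is not characteristic.

At a point of maximal rank, the isotropy Lie algebra is abelian, so we are in the first case. It follows that $q_{N,r}$ is generically symplectic. All points of the degeneracy divisor belong to the second case, and Corollary~\ref{cor:LC} applies.
\end{proof}

\begin{Remark}
The coprimality assumption is exactly the condition for $q_{N,r}$ to be generically symplectic \cite{FeiginOdesskii}. For $r = 1$, the hypersurface is a secant variety of an elliptic normal curve, and the singularities of such varieties were determined by other methods in \cite{EinNiuPark}. The argument above needs no geometric description of the hypersurface.
\end{Remark}

\section{The cohomology of the degeneracy loci}
\label{sec:Global}

Let $X$ now be a Fano manifold. We fix $k \geq 0$ with $\sigma^{k+1} \neq 0$ and write $j = k+1$. Choose a hermitian metric on $K_X^{-1}$ whose curvature $\omega$ is a K\"ahler form. Norms of tensors are taken with respect to $\omega$.

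Contraction with $\sigma^j$ is a morphism of sheaves $\Omega^{2j}_X \to \calI_k$. Let
\begin{equation*}
  \kappa_k \in H^{2j}(X, \calI_k) \cong H^{2k+1}\bigl(D_{2k}, \calO_{D_{2k}}\bigr)
\end{equation*}
be the image of $[\omega]^{2j} \in H^{2j}(X,\Omega_X^{2j})$. The isomorphism is the connecting map, which is bijective because $H^i(X,\calO_X) = 0$ for $i > 0$ by Kodaira vanishing. We will prove that $\kappa_k \neq 0$.

\begin{Lemma}
\label{lem:Primitive}
If $\kappa_k = 0$, then there are a smooth $(0,2j-1)$-form $u$ on $X$ and a constant $C$ such that
\begin{equation*}
  \iota_{\sigma^j}\omega^{2j} = \delbar u \,, \qquad |u| \leq C\, |\sigma^j| \,.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $\calA^{a,b}$ be the sheaf of smooth $(a,b)$-forms. Contraction with $\sigma^j$ maps the Dolbeault resolution $\calA^{2j,\bullet}$ of $\Omega^{2j}_X$ to the complex $\calI_k \cdot \calA^{0,\bullet}$, compatibly with the inclusion of $\calI_k$ in the latter. Both complexes consist of fine sheaves, so their hypercohomology is computed by global sections. Hence $\iota_{\sigma^j}\omega^{2j}$ has a $\delbar$-primitive $u$ that is a section of $\calI_k \cdot \calA^{0,2j-1}$. Locally, $u$ is a combination of the components of $\sigma^j$ with smooth coefficients. The estimate follows by compactness.
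\end{proof}

Let $D = \frac{1}{\ell}(s)$ be an invariant anticanonical divisor, and let $X^\circ$ be the complement of its support. On $X^\circ$, the function $\varphi = \frac{1}{\ell}\log \|s\|^2$ satisfies
\begin{equation*}
  \omega = - i\, \del\delbar\varphi \,,
\end{equation*}
and the sets $\{\varphi \geq -R\}$ are compact. Locally on $X^\circ$, we have the holomorphic forms
\begin{equation*}
  \Xi = f^{-1/\ell}\, dz_1 \wedge \dots \wedge dz_n \,, \qquad \alpha = \iota_{\sigma^j}\Xi \,,
\end{equation*}
of degrees $n$ and $m = n - 2j$. They are well defined up to a common root of unity, so $\alpha \wedge \bar\alpha$ and $\Xi \wedge \bar\alpha$ are globally defined. The norm $|\Xi|^2$ is comparable to $e^{-\varphi}$, and $|\alpha|$ is a constant multiple of $|\sigma^j|\,|\Xi|$.

\begin{Lemma}
\label{lem:Closed}
The form $\alpha$ is closed.
\end{Lemma}

\begin{proof}
By Equation~\eqref{eq:Inv}, every $H_g$ preserves $\Xi$. Since $\iota_{H_g}\Xi = \pm\, dg \wedge \iota_\sigma \Xi$, this means that $dg \wedge d\iota_\sigma\Xi = 0$ for all $g$, and so $d\iota_\sigma\Xi = 0$. The identity $[\sigma,\sigma] = 0$ says that the operator $\delta = \iota_\sigma d - d\iota_\sigma$ commutes with $\iota_\sigma$. Therefore $\iota_\sigma^j d - d\iota_\sigma^j = j\,\iota_\sigma^{j-1}\delta$. Applying this to $\Xi$, which satisfies $d\Xi = 0$ and $\delta\Xi = 0$, we obtain $d\alpha = 0$.
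\end{proof}

The form $\Theta = i^{m^2} \alpha \wedge \bar\alpha \wedge \omega^{2j-1}$ is thus closed, of type $(n-1,n-1)$. It defines two non-negative measures on $X^\circ$,
\begin{equation}
\label{eq:Measures}
\begin{aligned}
  \mu &= \omega \wedge \Theta = c_1\, |\alpha|^2\, \omega^n \,, \\
  \nu &= i\, \del\varphi \wedge \delbar\varphi \wedge \Theta = c_2\, |\del\varphi \wedge \alpha|^2\, \omega^n \,,
\end{aligned}
\end{equation}
where $c_1$ and $c_2$ are positive constants. The measure $\mu$ is not zero, because $\sigma^j \neq 0$.

\begin{Proposition}
\label{prop:Growth}
If $\kappa_k = 0$, then there is a constant $C_1$ such that
\begin{equation*}
  \int F(\varphi)\, \mu \leq C_1 \int F'(\varphi)\, \mu
\end{equation*}
for every smooth non-decreasing function $F$ on $\bbR$ that vanishes near $-\infty$.
\end{Proposition}

\begin{proof}
The function $F(\varphi)$ has compact support in $X^\circ$, so we may integrate by parts. First,
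\begin{equation*}
  d\bigl( F(\varphi)\, i\,\delbar\varphi \wedge \Theta \bigr) = F'(\varphi)\, \nu - F(\varphi)\, \mu \,,
\end{equation*}
which gives
\begin{equation}
\label{eq:Stokes}
  \int F(\varphi)\, \mu = \int F'(\varphi)\, \nu \,.
\end{equation}

Next, let $u$ be as in Lemma~\ref{lem:Primitive}. For every form $\eta$ of holomorphic degree $2j$, we have $\alpha \wedge \eta = \pm (\iota_{\sigma^j}\eta) \wedge \Xi$, with a sign that depends only on the degrees. Taking $\eta = \omega^{2j}$, we see that $\mu$ equals $\delbar u \wedge \Xi \wedge \bar\alpha$ up to a constant factor of absolute value one. The form $\Xi \wedge \bar\alpha$ is closed by Lemma~\ref{lem:Closed} and has holomorphic degree $n$. Stokes' theorem therefore gives
\begin{equation*}
  \int F(\varphi)\, \mu
  = \Bigl| \int F'(\varphi)\, \delbar\varphi \wedge u \wedge \Xi \wedge \bar\alpha \Bigr| \,.
\end{equation*}
By Lemma~\ref{lem:Primitive}, $|u|\,|\Xi|$ is bounded by a multiple of $|\alpha|$. Using $F' \geq 0$, the Cauchy--Schwarz inequality, and \eqref{eq:Measures}, we obtain
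\begin{equation*}
\begin{split}
  \int F(\varphi)\, \mu
  &\leq C' \int F'(\varphi)\, |\alpha|\, |\del\varphi \wedge \alpha|\, \omega^n \\
  &\leq C'' \Bigl( \int F'(\varphi)\, \mu \Bigr)^{1/2} \Bigl( \int F'(\varphi)\, \nu \Bigr)^{1/2} \,,
\end{split}
\end{equation*}
with constants that do not depend on $F$. By \eqref{eq:Stokes}, the last factor is the square root of the left side. The proposition follows with $C_1 = (C'')^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fano}]
The measure $\mu$ is bounded by a multiple of $e^{-\varphi}\omega^n$. Locally, $e^{(\lambda-1)\varphi}$ is comparable to $|f|^{-2(1-\lambda)/\ell}$. Since $(X,D)$ is log canonical, it follows that
\begin{equation*}
  J_\lambda = \int_{X^\circ} e^{\lambda\varphi}\, \mu
\end{equation*}
is finite and positive for every $\lambda > 0$.

Assume that $\kappa_k = 0$. Let $\chi$ be a smooth non-decreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Proposition~\ref{prop:Growth}, applied to $F(x) = \chi(x+R)\, e^{\lambda x}$, yields
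\begin{equation*}
  \int \chi(\varphi + R)\, e^{\lambda\varphi}\, \mu
  \leq C_1 \lambda J_\lambda + C_1 (\sup \chi') \int_{\{\varphi \leq 1-R\}} e^{\lambda\varphi}\, \mu \,.
\end{equation*}
As $R \to \infty$, the left side tends to $J_\lambda$ and the last integral tends to zero. Hence $J_\lambda \leq C_1 \lambda J_\lambda$, which is impossible for $\lambda < 1/C_1$. We conclude that $\kappa_k \neq 0$.
\end{proof}

\begin{Corollary}
Let $(X,\sigma)$ be a generically symplectic Poisson Fano manifold whose isotropy Lie algebras are all either zero or non-unimodular. Then the degeneracy divisor is log canonical, and $H^{2k+1}(D_{2k},\calO_{D_{2k}}) \neq 0$ for all $0 \leq 2k < n$. This holds in particular for the brackets $q_{N,r}$ with $\gcd(N,r+1) = 1$.
\end{Corollary}

\begin{proof}
Combine Corollary~\ref{cor:LC}, Theorem~\ref{thm:Fano}, and the proof of Theorem~\ref{thm:FO}.
\end{proof}

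\begin{Remark}
Since $H^2(X,\calO_X) = 0$, we can write $\iota_\sigma\omega^2 = \delbar b$ for a $(0,1)$-form $b$. The form $\iota_{\sigma^{k+1}}\omega^{2k+2}$ is a non-zero constant multiple of $(\delbar b)^{k+1}$. Up to a constant, $\kappa_k$ is therefore represented on $D_{2k}$ by $b \wedge (\delbar b)^k$, a Dolbeault analogue of the Godbillon--Vey form. We do not know whether this class is non-zero on every Poisson Fano manifold with $\sigma^{k+1} \neq 0$. A positive answer would imply Bondal's conjecture.
\end{Remark}

\end{document}
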